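\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand\R{\mathbf{R}}
\newcommand\fn{\mathfrak{n}}
\DeclareMathOperator\Aut{Aut}

\newcommand\thmmain{
Let $M$ be a closed manifold modeled on a rank one ray geometry $(G,N)$, with $N$ of any nilpotency order. If $M$ is not complete, then its developing map is a cover onto a connected component of $N-I$, for some nil-affine subspace $I$. This subspace is preserved by the holonomy and is a left coset of a connected $A$-invariant subgroup.
}
\newcommand\thmvolume{
If a rank one ray geometry has parallel volume, then all closed manifolds modeled on it are complete.
}
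\newcommand\thmaut{
If a closed manifold $M$ modeled on a rank one ray geometry is not complete, then $\Aut(M)$ is compact. In particular it acts properly.
}

\title{Closed ray manifolds and central leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Alexandre describes the closed manifolds with a rank one ray structure modeled on a commutative or two-step nilpotent group: an incomplete one develops as a cover onto a component of the complement of a nil-affine subspace.

We give a short self-contained proof. It is an induction on the dimension in which Fried's argument is used only along the center of the group, where the geometry is Euclidean.

The nilpotency order plays no role. So the theorem, and its consequences on parallel volumes and automorphisms, hold for every simply connected nilpotent group.
\end{abstract}

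\section{Introduction}

A nil-affine structure is an atlas with values in a simply connected nilpotent Lie group $N$, whose changes of charts are products of left translations and automorphisms. These structures contain the affine ones. They also arise in parabolic geometry, because the open cell of a flag manifold is a nilpotent group.

One speaks of a \emph{ray} structure when the automorphisms are taken in a group $KA$, where $A$ is positive diagonal and $K$ is compact and commutes with $A$. Its \emph{rank} is $\dim A$. Hopf manifolds show that a closed ray manifold need not be complete, which raises the following question.

\emph{What does the developing map of an incomplete closed ray manifold look like?}

\vskip10pt
For Euclidean similarities, Fried~\cite{Fried} showed that it covers the complement of a point (a component of it, in dimension one). Miner~\cite{Miner} extended this to the Heisenberg group, and Alexandre~\cite{AleSim} to nilpotent groups with dilations. In these geometries $A$ contracts the whole space. For a general one-parameter group $A$, Alexandre gave the answer when $N$ is commutative~\cite{AleAff} and then when it is two-step nilpotent~\cite{AleNil}, and he expected it to remain true in higher order.

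We give a simpler proof of the main theorem of~\cite{AleNil}, which also confirms this expectation. A \emph{nil-affine subspace} is a set $p\exp(V)$, with $p\in N$ and $V$ a linear subspace of the Lie algebra.

\begin{theorem*}[\ref{thm-main}]
\thmmain
\end{theorem*}

The two other theorems of~\cite{AleNil} follow in a few lines, again in any order.

\begin{theorem*}[\ref{thm-volume}]
\thmvolume
\end{theorem*}

\begin{theorem*}[\ref{thm-aut}]
\thmaut
\end{theorem*}

The only earlier proof we know is the one in~\cite{AleNil}, which takes most of its lemmas from~\cite{AleAff}. It follows an incomplete geodesic of arbitrary direction, along which the holonomy contracts at several rates and may also expand. To produce a visible half-space, it studies limits of convex neighborhoods and asymptotic fixed points, and it estimates a cocycle with the Baker-Campbell-Hausdorff formula. The two-step hypothesis serves for these estimates and for convexity.

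We avoid this analysis by looking only at \emph{central} directions of a single weight. They foliate the universal cover by flat Riemannian leaves, on which the holonomy acts by similarities. Where the leaves are complete, we divide by them and use induction on $\dim N$. The incomplete leaves form a closed set, and in them we only have to blow up a round ball. No result of the papers above is used.

\vskip10pt
Several ideas are borrowed. Measuring the largest visible ball, and blowing it up to a half-space, are due to Fried~\cite{Fried}; see also Carri\`ere~\cite{Carriere}. That the non-contracted directions are complete (proposition~\ref{prop-Q}) is part of the picture in~\cite{AleAff,AleNil}, and has analogues for divisible domains in the work of Tholozan~\cite{Tholozan} and Diaf-Galiay-Hanounah~\cite{DGH}. Lemma~\ref{lem-cover} adapts a classical argument on non-surjective developing maps~\cite{Kamishima,KP,Matsumoto}. Looking for extra invariance in a normalizer, as we do in proposition~\ref{prop-coset}, is a method of Margulis~\cite{Margulis} for unipotent flows.

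\paragraph{Organization of the paper}
Section~\ref{sec-2} fixes the setting and defines a height function on the universal cover. Section~\ref{sec-3} contains two facts on closed subsets of $N$ invariant under the holonomy. Theorem~\ref{thm-main} is proved in section~\ref{sec-4}, and theorems~\ref{thm-volume} and~\ref{thm-aut} in section~\ref{sec-5}.

\section{Ray geometries of rank one}\label{sec-2}

Throughout, $N$ is a simply connected nilpotent Lie group and $\fn$ is its Lie algebra. The connected Lie subgroups of $N$ are the exponentials of the subalgebras. So they are closed, and their left cosets are nil-affine subspaces.

\begin{definition}
Let $K$ be a compact Lie group and $A=\{a_t\}\cong\R$. Assume that $KA=K\times A$ acts on $N$ by automorphisms, and that $\fn$ is the direct sum of \emph{weight spaces} $\fn_\lambda$, $\lambda\in\R$, on which $a_t$ acts by $e^{\lambda t}$. With $G=N\rtimes KA$, the pair $(G,N)$ is a \emph{ray geometry of rank one}.
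\end{definition}

This includes the rank one geometries of~\cite{AleNil}. We do not ask $KA$ to act faithfully, so that the definition passes to quotients of $N$. A manifold $M$ modeled on $(G,N)$ is always taken connected. It has a developing map $D\colon\widetilde M\to N$, which is a local diffeomorphism equivariant under the holonomy $\pi_1(M)\to G$. It is \emph{complete} when $D$ is a diffeomorphism.

\paragraph{Notations}
An element $g\in G$ acts by $g(p)=g(1)\,ka_t(p)$. We write $\ell(g)=ka_t$ and $\tau(g)=t$, so that $g(pu)=g(p)\,\ell(g)(u)$. We fix a $K$-invariant scalar product on $\fn$ for which the weight spaces are orthogonal.

The positive, zero and negative weights give subalgebras $\fn_+,\fn_0,\fn_-$ and subgroups $N_+,N_0,N_-$. We set
\begin{equation}
Q=\exp(\fn_0\oplus\fn_-).
\end{equation}
The product maps $N_+\times Q\to N$ and $N_0\times N_-\to Q$ are diffeomorphisms. (Divide by a central line contained in a weight space, hence in one of the two factors, and use induction.)

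\paragraph{Sections and lifts}
Let $D\colon X\to N$ be a local diffeomorphism. A \emph{section} over $W\subset N$ is a continuous map $\sigma\colon W\to X$ with $D\circ\sigma=\mathrm{id}$. We use the following elementary facts freely.
\begin{itemize}
\item The image of a section is open and closed in $D^{-1}(W)$. Two sections over a connected set are equal if they agree at one point. If $X$ is connected and there is a section over $N$, then $D$ is a diffeomorphism.
\item If a path $[0,1]\to N$ lifts from $x$, then nearby paths lift from nearby points, and the lift varies continuously. Otherwise its maximal lift is defined on an interval $[0,t_0)$ and leaves every compact set.
\item If $X$ is connected and the paths of an open set $\Omega\supset D(X)$ lift from all points over their origin, then $D$ is a cover onto a component of $\Omega$.
\end{itemize}

\begin{definition}
A \emph{$Q$-space} is a manifold $X$ with a local diffeomorphism $D\colon X\to N$ and a right action of $Q$ such that $D(xq)=D(x)q$. An \emph{automorphism} of $X$ is a diffeomorphism $\gamma$ together with an element of $G$, again denoted $\gamma$, such that $D\circ\gamma=\gamma\circ D$. We call $X$ \emph{cocompact} if it is covered by the images of one compact set under automorphisms.
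\end{definition}

\begin{proposition}\label{prop-Q}
Let $M$ be closed and not complete. After replacing $a_t$ by $a_{-t}$ if necessary, $\widetilde M$ is a cocompact $Q$-space.
\end{proposition}

\begin{proof}
By de Rham's theorem there is a smooth function $f$ on $\widetilde M$ with $f(\gamma x)=f(x)+\tau(\gamma)$ for $\gamma\in\pi_1(M)$. Let $\omega$ be the left Maurer-Cartan form of $N$. The Riemannian metric
\begin{equation}\label{eq-metric}
\|w\|_x=\left|a_{-f(x)}\,(D^*\omega)(w)\right|
\end{equation}
and the form $df$ descend to $M$. So closed balls are compact and $f$ is Lipschitz.

Call $x$ \emph{blocked} if some smooth path $\beta$ in $D(x)N_+$, starting at $D(x)$, does not lift from $x$. We claim that every smooth path $\kappa$ in $D(x)Q$ starting at $D(x)$ then lifts from $x$, and ends at a blocked point.

Let $\alpha(s,t)$ be the unique point of $\kappa(s)N_+\cap\beta(t)Q$. This is a smooth map on $[0,1]^2$ with $\alpha(\cdot,0)=\kappa$ and $\alpha(0,\cdot)=\beta$. By~\eqref{eq-metric}, lifts of the paths $\alpha(s,\cdot)$ have uniformly small speed where $f$ is large, and lifts of the paths $\alpha(\cdot,t)$ have bounded speed where $f$ is bounded above. Since $f$ is Lipschitz, there are $T$ and $\epsilon>0$ such that for all $s,t$ and all $y$ over $\alpha(s,t)$:
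\begin{enumerate}
\item if $f(y)>T$, then the whole path $\alpha(s,\cdot)$ lifts through $y$;
\item if $f(y)\leq T$, then $\alpha(\cdot,t)$ lifts from $y$ on $[s,s+\epsilon]\cap[0,1]$;
\end{enumerate}
and in both cases the lift stays in the unit ball around $y$.

Suppose that $\kappa$ lifts up to a point $x_s$ over $\kappa(s)$, from which $\alpha(s,\cdot)$ does not lift. The maximal lift of $\alpha(s,\cdot)$ is unbounded, and $f\leq T$ on it by the first property. For $s'\in[s,s+\epsilon]\cap[0,1]$, the second property moves it by a distance at most $1$ to a partial lift of $\alpha(s',\cdot)$, which is again unbounded. So our supposition holds at $s'$. It holds at $s=0$, and finitely many steps prove the claim.

The cosets of $N_+$ and of $Q$ define two complementary foliations of $\widetilde M$, and the set of blocked points is saturated by both. So it is open, as is its complement. If it is not empty, all smooth paths in cosets of $Q$ lift. Lifting $s\mapsto D(x)\exp(s\ln q)$ then gives a section over $D(x)Q$ through each $x$. These sections define the action of $Q$.

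There remains the case where no point is blocked, for $a_t$ or for $a_{-t}$. Then smooth paths in cosets of $N_+$ and $N_-$ lift. So do those in cosets of $N_0$, whose speed is bounded. Lifting three successive segments gives a section over $N=N_+N_0N_-$, and $M$ is complete.
\end{proof}

\paragraph{The height function}
Our balls will be the connected open sets
\begin{equation}
B_t=\{\exp(w)q \;:\; w\in\fn_+,\ |a_{-t}w|<1,\ q\in Q\}.
\end{equation}
In $N/Q\cong\fn_+$ they are strictly nested ellipsoids, which shrink to the origin as $t\to-\infty$ and exhaust the space as $t\to+\infty$. Hence $uB_t\subset B_{t'}$ in each of the following situations:
\begin{enumerate}
\item[(B1)] $t<t'$ are given and $u$ is close enough to $1$;
\item[(B2)] $u\in Q$ and $t'$ are given and $t$ is negative enough;
\item[(B3)] $t$ is given, $u$ lies in a given compact set and $t'$ is large enough.
\end{enumerate}

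\begin{definition}
Let $X$ be a $Q$-space with no section over $N$. The \emph{height} $h(x)$ of a point $x$ is the supremum of the $t$ such that there is a section over $D(x)B_t$ through $x$.
\end{definition}

A local section along $D(x)N_+$ extends by the action of $Q$, so $h(x)>-\infty$. The sections in the definition glue together. Therefore $h(x)<+\infty$, and there is a section over $D(x)B_{h(x)}$. For $u\in B_{h(x)}$ we denote by $xu$ its value at $D(x)u$. If $u=\exp(w)q$, this is the endpoint of the lift of $s\mapsto D(x)\exp(sw)\exp(s\ln q)$, so it depends continuously on $(x,u)$. By definition,
\begin{equation}\label{eq-height}
uB_t\subset B_{h(x)}\implies h(xu)\geq t,
\end{equation}
and $h(\gamma x)=h(x)+\tau(\gamma)$ for every automorphism $\gamma$.

\begin{lemma}\label{lem-height}
The height is continuous. If a path does not lift, then the height is unbounded below on its maximal lift.
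\end{lemma}

\begin{proof}
Let $x_n\to x$. For large $n$ we have $x_n=xu_n$ with $u_n\to1$, so $\liminf h(x_n)\geq h(x)$ by~\eqref{eq-height} and (B1). Then $x_nu_n^{-1}$ is defined, lies over $D(x)$ and tends to $x$. So it is eventually equal to $x$, and the same reasoning gives $h(x)\geq\limsup h(x_n)$.

Suppose that $h\geq b$ on a lift of a path $\beta$ defined on $[0,t_0)$. For $t$ close to $t_0$ we have $\beta([t,t_0])\subset\beta(t)B_b$, so the lift extends to $t_0$.
\end{proof}

\section{Invariant closed subsets}\label{sec-3}

We will look for an invariant closed set $\Lambda$ avoided by the developing map. The two results of this section then finish the proof: the first gives the covering property, and the second gives the shape of $\Lambda$.

\begin{lemma}\label{lem-cover}
Let $X$ be a connected cocompact $Q$-space. Let $\Lambda=\Lambda Q$ be a nonempty closed subset of $N$, disjoint from $D(X)$ and preserved by the automorphisms of $X$. Then $D$ is a cover onto a component of $N-\Lambda$.
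\end{lemma}

\begin{proof}
The open set $N-\Lambda$ is a $Q$-space, with its own height $h'$. The function $h'\circ D-h$ is continuous and invariant under automorphisms, hence bounded. So $h$ is bounded on any partial lift of a path of $N-\Lambda$, and the path lifts by lemma~\ref{lem-height}.
\end{proof}

For $\xi\in N$, we denote by $\xi a_t$ the element $p\mapsto\xi\,a_t(p)$ of $G$.

\begin{proposition}\label{prop-coset}
Let $\Lambda=\Lambda Q$ be a nonempty closed subset of $N$, preserved by a subgroup $\Gamma\subset G$. Assume that there is a compact set $C\subset G$ such that $\xi a_t\in\Gamma C$ for all $\xi\in\Lambda$ and $t\in\R$. Then $\Lambda$ is a left coset of a connected $A$-invariant subgroup.
\end{proposition}

\begin{proof}
We may replace $K$ by the closure of the projection of $\Gamma$. The closed subgroup
\begin{equation}
J=\{u\in N:\Lambda u=\Lambda\}
\end{equation}
contains $Q$ and is preserved by $\ell(\Gamma)$. By hypothesis some $\gamma\in\Gamma$ has $\tau(\gamma)<0$. Since $\ell(\gamma)$ is a contracting automorphism of the Lie group $J\cap N_+$, this group is connected, and so is $J=(J\cap N_+)Q$. The eigenvalues of $\ell(\gamma)$ on $\fn_\lambda$ have modulus $e^{\lambda\tau(\gamma)}$, so the Lie algebra of $J$ is the sum of its intersections with the weight spaces. Hence $J$ is preserved by $A$, and then also by $K$.

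Let $\Delta\subset N$ be the union of the images of $\Lambda^{-1}\Lambda$ under $KA$. It satisfies $J\Delta J=\Delta$. By hypothesis it is the set of the points $kg^{-1}(\eta)$ with $k\in K$, $g\in C$ and $g(1),\eta\in\Lambda$, so it is closed. We have to show that $\Delta\subset J$. Suppose the contrary.

\vskip5pt
\emph{Some $u\in\Delta-J$ normalizes $J$.} A proper subalgebra of $\fn$ is smaller than its normalizer. So there are connected $A$-invariant subgroups $J=J_0\subset J_1\subset\dots\subset J_m=N$ and morphisms $\chi_j\colon J_j\to\R$ with kernel $J_{j-1}$. Since $Q\subset J$, we have $\chi_j\circ a_t=e^{\lambda_jt}\chi_j$ with $\lambda_j>0$. Choose $u\in(\Delta\cap J_j)-J$ with $j$ minimal.

The image of $Ju$ in $N/J$ is relatively compact. Indeed, suppose that $u_n\in Ju$ and $u_nJ\to\infty$. Let $U$ be a compact neighborhood of the origin of $N/J$. As $t\to-\infty$, $a_t$ contracts $N/J$ to the origin, so there are $t_n\to-\infty$ with $a_{t_n}(u_n)J\in\partial U$. We have $a_{t_n}(u_n)\in\Delta\cap J_j$ and $\chi_j(a_{t_n}(u_n))=e^{\lambda_jt_n}\chi_j(u)\to0$. An accumulation point gives an element of $(\Delta\cap J_{j-1})-J$, against minimality.

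The subgroup $u^{-1}Ju$ thus has a relatively compact image in $N/J$. A bounded subgroup of $\R$ is trivial, so $\chi_m,\dots,\chi_1$ vanish on $u^{-1}Ju$ one after the other. Hence $u^{-1}Ju\subset J$, with equality by dimension.

\vskip5pt
\emph{This element belongs to $J$.} After moving $u$ by $KA$, there is $\xi\in\Lambda$ with $\xi u\in\Lambda$. Let $\xi'\in\Lambda$. Write $\xi a_{-n}=\gamma_nc_n$ and $\xi'a_{-n}=\gamma'_nc'_n$ with $\gamma_n,\gamma_n'\in\Gamma$ and $c_n,c'_n\in C$. Restrict to a subsequence along which $c_n\to c$ and $c'_n\to c'$. Fix $\gamma\in\Gamma$ and let $g_n=(c_n')^{-1}\gamma c_n$, which tends to $g=(c')^{-1}\gamma c$. Then $\Lambda$ contains
\begin{equation}
\gamma'_n\gamma\gamma_n^{-1}(\xi u)=\xi'\cdot a_{-n}(g_n(1))\cdot\ell(g_n)(u).
\end{equation}
The middle factor is $\epsilon_nq_n$ with $\epsilon_n\to1$ and $q_n\in Q\subset J$. The last factor normalizes $J$, so deleting $q_n$ leaves a point of $\Lambda$. In the limit, $\xi'\,\ell(g)(u)\in\Lambda$.

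Now take $\gamma=(\gamma'_i)^{-1}\gamma_i$. Then $\ell(\gamma)=\ell(c'_i)\ell(c_i)^{-1}$, so $\ell(g)\to1$ as $i\to\infty$. Therefore $\xi'u\in\Lambda$, that is, $\Lambda u\subset\Lambda$. Exchanging $\xi$ and $\xi u$ gives $\Lambda u^{-1}\subset\Lambda$. So $u\in J$, a contradiction.
\end{proof}

\section{Closed ray manifolds}\label{sec-4}

We now come to the main theorem.

\begin{theorem}\label{thm-main}
\thmmain
\end{theorem}

By proposition~\ref{prop-Q}, it is a case of the next statement. There the automorphisms need not act freely or discretely, which makes an induction possible.

\begin{proposition}\label{prop-main}
Let $X$ be a connected cocompact $Q$-space such that $D$ is not a diffeomorphism. Then $D$ is a cover onto a component of $N-I$, where $I$ is a left coset of a connected $A$-invariant subgroup and is preserved by the automorphisms of $X$.
\end{proposition}

The statement is empty if $\dim N=0$, and we assume it in dimensions less than $\dim N$. We fix $X$, its automorphism group $\Gamma$ and a compact set $X_0$ with $\Gamma X_0=X$.

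\subsection{Central leaves}

Let $\mathfrak z$ be a nonzero intersection of the center of $\fn$ with a weight space. If its weight is positive, we rescale $t$ to make it equal to $1$. The group $Z=\exp(\mathfrak z)$ is a Euclidean space on which $KA$ acts by similarities. We write $p+z$ for $pz$ when $z\in Z$.

\begin{definition}
A \emph{leaf} is a connected component of a set $D^{-1}(p+Z)$. It is \emph{complete} if it is the image of a section over $p+Z$. We denote by $\Sigma$ the union of the leaves on which $h$ is unbounded below. A \emph{chamber} is a connected component of $X-\Sigma$.
\end{definition}

\begin{lemma}\label{lem-chamber}
The set $\Sigma$ is closed and preserved by $\Gamma$ and $Q$. The leaves outside $\Sigma$ are complete. On each chamber, $D$ is a cover onto a component of the complement of a coset of a connected subgroup. If $\Sigma$ is empty, then proposition~\ref{prop-main} holds for $X$.
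\end{lemma}

\begin{proof}
Let $m(x)$ be the infimum of $h$ on the leaf $L$ of $x$. If it is finite, then $L$ is complete by lemma~\ref{lem-height}. Suppose also that $uB_t\subset B_{m(x)}$. Since $Z$ is central, $\{yu:y\in L\}$ is the image of a section over $D(x)u+Z$, so it is the leaf of $xu$. Hence $m(xu)\geq t$. In other words $m$ satisfies~\eqref{eq-height}. As in lemma~\ref{lem-height}, it follows that $m\colon X\to[-\infty,+\infty)$ is continuous, so $\Sigma$ is closed. It is $Q$-invariant by (B2), and clearly $\Gamma$-invariant.

Let $O$ be a chamber. The group $Z$ acts on it along the leaves, commuting with $D$ and $Q$. So $O/Z$ is a connected $(QZ/Z)$-space over $N/Z$, and $O\to O/Z$ is the pull-back of the principal bundle $N\to N/Z$. We check that $O/Z$ is cocompact. The set $F=\{m\geq h-1\}$ is closed, $\Gamma$-invariant, disjoint from $\Sigma$, and meets every leaf outside $\Sigma$. The chambers cut $F\cap X_0$ into finitely many compact pieces. Move into $O$ each piece that can be moved there by $\Gamma$. We get a compact subset of $O$ whose translates by the stabilizer of $O$ cover $F\cap O$, as required.

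There is no section over $N$, so $O/Z\to N/Z$ is not a diffeomorphism. We apply the induction hypothesis to it and pull back to $N$. If $\Sigma$ is empty, then $O=X$ and the coset is preserved by $\Gamma$.
\end{proof}

From now on $\Sigma$ is not empty. Then $Z\not\subset Q$, since otherwise $h$ would be constant on leaves by~\eqref{eq-height}. So $Z$ has weight $1$. Let $r(x)\in(0,+\infty]$ be the radius of the largest open ball of $D(x)+Z$, centered at $D(x)$, over which there is a section through $x$. The next lemma says that on $\Sigma$ this Euclidean radius controls all the other directions.

\begin{lemma}\label{lem-radius}
There is a constant $c$ such that $\ln r-c\leq h\leq\ln r$ on $\Sigma$. In particular $r$ is finite on $\Sigma$.
\end{lemma}

\begin{proof}
The second inequality holds because $B_t\cap Z$ is the ball of radius $e^t$.

Each $x\in\Sigma$ is joined, by a polygonal path in its leaf, to a point of height less than $h(x)-1$. Parallel paths do the same for the points close to $x$. Now $\Sigma\cap X_0$ is compact, and $\gamma\in\Gamma$ multiplies both $e^h$ and the lengths in leaves by $e^{\tau(\gamma)}$. So the path can be chosen of length at most $be^{h(x)}$, with $b$ independent of $x$. Repeating this, we get a path from $x$ of length at most $be^{h(x)}\sum_{n\geq 0}e^{-n}\leq2be^{h(x)}$ on which $h$ is unbounded below. It cannot stay in the lift of a compact ball, so $r(x)\leq2be^{h(x)}$.
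\end{proof}

\subsection{Sheets}

\begin{definition}
Let $v\in Z$ be a unit vector. A \emph{sheet} with \emph{normal} $v$ is the image $S$ of a section over an open set $W=WQ$ of $N$, such that:
\begin{enumerate}
\item for every $p\in N$, the set $\{z\in Z:p+z\in W\}$ is $Z$ or a half-space $\{\langle z,v\rangle>b\}$;
\item $S$ contains every chamber that it meets.
\end{enumerate}
\end{definition}

If $\gamma\in\Gamma$ and $\ell(\gamma)=ka_t$, then $\gamma S$ is a sheet with normal $kv$. We will use twice the following remark: in a $Z$-bundle over a connected base, an open set that meets every fiber in a nonempty convex set is connected.

\begin{lemma}\label{lem-sheets}
Sheets have the following properties.
\begin{enumerate}
\item[(a)] Two sheets that meet and whose normals are not opposite coincide over the intersection of their images, and they contain the same chambers.
\item[(b)] Among the sheets with normal in a given open hemisphere, meeting is an equivalence relation.
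\item[(c)] Two sheets that meet and have opposite normals contain a common chamber.
\item[(d)] A sheet contains at most two chambers.
\end{enumerate}
\end{lemma}

\begin{proof}
Take finitely many sheets with normals in an open hemisphere. The intersection of their images meets every coset of $Z$ in a nonempty convex set, so it is nonempty and connected. Two such sheets that meet therefore coincide over the intersection of their images, and a complete leaf contained in one of them meets the other. This gives (a). For (b), apply (a) over a point common to the images of three sheets.

Let $x$ belong to two sheets with opposite normals. Their images cut $D(x)+Z$ in two convex open sets that cover it, and the sections glue. So $r(x)=+\infty$ and $x\notin\Sigma$, which gives (c).

The chambers contained in a sheet have disjoint images. By lemma~\ref{lem-chamber}, each image is either dense or one side of a coset of codimension one. A connected subgroup of codimension one is the kernel of a morphism $N\to\R$, so such a side is a half-space in exponential coordinates. Three open half-spaces are never pairwise disjoint. This gives (d).
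\end{proof}

\subsection{Fried dynamics in a leaf}

Let $x\in\Sigma$. Some radius of the maximal ball at $x$ does not lift up to its endpoint, since otherwise all the radii of a larger ball would lift. We call such an endpoint
\begin{equation}
\xi=D(x)-r(x)v,\qquad |v|=1,
\end{equation}
a \emph{nearest invisible point}. For $0<s\leq r(x)$, let $x_s$ be the point over $\xi+sv$ on the lifted radius. Then $r(x_s)=s$.

Choose $s_i\to0$ and $\gamma_i\in\Gamma$ such that $y_i=\gamma_ix_{s_i}$ converges to a point $y$. Write $\ell(\gamma_i)=k_ia_{t_i}$. By lemma~\ref{lem-radius}, $t_i+\ln s_i$ is bounded. So, along a subsequence,
\begin{equation}\label{eq-dynamics}
t_i\to+\infty,\qquad k_i\to k,\qquad \gamma_i\xi\to\eta=D(y)-d\,kv\quad\text{with }d>0.
\end{equation}

\begin{lemma}\label{lem-blowup}
There is a sheet $T$ with normal $kv$ that contains $\gamma_ix$ for all large $i$. Moreover the lift $x_s$ extends to all $s>0$, and $r(x_s)=s$.
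\end{lemma}

\begin{proof}
The image under $\gamma_i$ of the maximal ball is a ball through $\gamma_i\xi$, with inner normal $k_iv$ and radius tending to infinity. It lifts through $y_i$, and by lemma~\ref{lem-radius} we have $h\geq\ln\delta-c$ on the lift, where $\delta$ is the distance to the boundary sphere. These balls converge to the half-space $H=\{\eta+z:\langle z,kv\rangle>0\}$. Consider a segment of $H$ starting at $D(y)$. As long as its lift from $y$ exists, it is the limit of the lifts of the parallel segments from $y_i$. So its height over $\eta+z$ is at least
\begin{equation}
\theta(z)=\ln\langle z,kv\rangle-c.
\end{equation}
By lemma~\ref{lem-height} the whole segment lifts. We get a section $\sigma$ over $H$ through $y$, with $h(\sigma(\eta+z))\geq\theta(z)$.

Let $N'=\exp(\fn_+\cap\mathfrak z^\perp)Q$, so that the product map $Z\times N'\to N$ is a diffeomorphism. The formula
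\begin{equation}
\eta u+z\longmapsto\sigma(\eta+z)u,\qquad \langle z,kv\rangle>0,\quad u\in N'\cap B_{\theta(z)},
\end{equation}
extends $\sigma$ to a section over an open set $W=WQ$, which satisfies the first condition for a sheet with normal $kv$. If a chamber $O$ meets $\sigma(W)$, then $O\cap D^{-1}(W)$ is connected by our remark, so it is contained in $\sigma(W)$. Adding all these chambers to $\sigma(W)$ therefore only replaces some lifted half-spaces by the complete leaves that contain them. The result is open and $D$ is injective on it. It is a sheet $T$ containing $y$.

For large $i$, the sheet $\gamma_i^{-1}T$ contains $x_{s_i}$, and its normal $v_i=k_i^{-1}kv$ is close to $v$. So it contains the lift from $x_{s_i}$ of the ray $\{\xi+sv:s\geq s_i\}$, and in particular $x$. It also shows that $r(x_s)\geq(s-s_i)\langle v,v_i\rangle$, which tends to $s$. Finally $r(x_s)\leq s$, because the ray does not lift up to $\xi$.
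\end{proof}

Thus every point of $\Sigma$ lies in a sheet. Every chamber has a boundary point in $\Sigma$, so it meets a sheet and is contained in it. Hence \emph{the sheets form an open cover of $X$}.

\begin{proposition}\label{prop-invisible}
No nearest invisible point belongs to $D(X)$.
\end{proposition}

\begin{proof}
We keep the notations above, and suppose that $\xi=D(x')$. Let $S_0$ be a sheet containing $x$ whose normal is not $-v$, for instance $\gamma_i^{-1}T$ for a large $i$. Since $X$ is connected, there are sheets $S_0,S_1,\dots,S_n$, each meeting the next, with $x'\in S_n$. Denote their normals by $w_j$. We show by induction on $j$ that, after passing to a subsequence in $i$, \emph{the sheets $\gamma_iS_j$ meet one another}. Their normals tend to $kw_j$, so we may assume that no two of them are opposite.

The sheets $\gamma_iS_0$ all meet $T$. For large $i$, their normals and that of $T$ lie in the open hemisphere with direction $k(w_0+v)$. So lemma~\ref{lem-sheets}(b) gives the case $j=0$.

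Assume the property for $j$. If $w_{j+1}\neq-w_j$, then $\gamma_iS_{j+1}$ meets $\gamma_iS_j$, and we apply (b) in the hemisphere with direction $k(w_j+w_{j+1})$. If $w_{j+1}=-w_j$, then $S_j$ and $S_{j+1}$ share a chamber $O$ by (c). By (a) and (d), the sheets $\gamma_iS_j$ all contain the same chambers, and there are at most two of them. So $\gamma_iO$ is constant along a subsequence, and it is contained in each $\gamma_iS_{j+1}$. This ends the induction.

The set $D(S_n)$ is open, $Q$-invariant and contains $\xi$, so it contains some $\xi B_t$. Hence
\begin{equation}
D(\gamma_iS_n)\supset(\gamma_i\xi)B_{t+t_i}.
\end{equation}
Fix a point $y'$ in one of the sheets $\gamma_iS_n$, and let $t'\in\R$. By~\eqref{eq-dynamics} and (B3), $D(\gamma_iS_n)$ contains $D(y')B_{t'}$ for large $i$. By (a), $\gamma_iS_n$ then contains $y'$, so $h(y')\geq t'$. Since $t'$ is arbitrary, this contradicts the finiteness of $h$.
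\end{proof}

\begin{proof}[Proof of proposition~\ref{prop-main} and theorem~\ref{thm-main}]
By lemma~\ref{lem-chamber} we may assume that $\Sigma$ is not empty. Let $\Lambda$ be the closure of the set of all nearest invisible points. It is preserved by $\Gamma$ and by $Q$, since both permute the leaves of $\Sigma$ by similarities. It is disjoint from the open set $D(X)$ by proposition~\ref{prop-invisible}. By lemma~\ref{lem-cover}, $D$ is a cover onto a component of $N-\Lambda$.

Let $\xi$ be a nearest invisible point, with $v$ and $x_s$ as above, and let $t\in\R$. Choose $\gamma\in\Gamma$ with $\gamma x_{e^t}\in X_0$. By lemmas~\ref{lem-radius} and~\ref{lem-blowup}, $h(x_{e^t})\in[t-c,t]$. So $t+\tau(\gamma)$ is bounded independently of $\xi$ and $t$. The product $\gamma\cdot(\xi a_t)$ in $G$ thus has a bounded linear part, and it sends the unit vector $v\in Z$ into the compact set $D(X_0)$. It therefore lies in a fixed compact set $C\subset G$. After replacing $C$ by a compact neighborhood, we have $\xi a_t\in\Gamma C$ for every $\xi\in\Lambda$ and every $t$. By proposition~\ref{prop-coset}, $I=\Lambda$ is a left coset of a connected $A$-invariant subgroup.
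\end{proof}

\section{Consequences for incomplete manifolds}\label{sec-5}

\subsection{Parallel volume}

A ray geometry has \emph{parallel volume} when $G$ preserves the Haar volume of $N$, which is the Lebesgue volume in exponential coordinates. The next statement is the analogue of the Markus conjecture. We deduce it from theorem~\ref{thm-main} with the radial vector field of~\cite{Fried,AleNil}.

\begin{theorem}\label{thm-volume}
\thmvolume
\end{theorem}

\begin{proof}
Suppose that $M$ is not complete. After translating $D$, the subspace $I$ of theorem~\ref{thm-main} is a subgroup. It is preserved by $A$ and by the linear holonomy, and it contains $Q$ because $\Lambda Q=\Lambda$. The orthogonal $V\neq\{0\}$ of its Lie algebra is therefore contained in $\fn_+$, and is also preserved by $A$ and by the linear holonomy.

The map $V\to I\backslash N$ induced by $\exp$ is a local diffeomorphism at $0$ and commutes with $a_t$, which contracts both spaces as $t\to-\infty$. So it is a diffeomorphism, and $(p,w)\mapsto p\exp(w)$ identifies $I\times V$ with $N$. In these coordinates the Haar volume is $\varphi(w)\,dp\,dw$, with $dp$ a Haar volume of $I$. The function $\varphi$ is $A$-invariant, hence constant. The vector field that generates $(p,w)\mapsto(p,e^sw)$ is invariant under the holonomy and has divergence $\dim V>0$. It descends to the closed manifold $M$ together with the volume, which contradicts Stokes' theorem.
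\end{proof}

\subsection{Automorphisms}

The group $\Aut(M)$ consists of the diffeomorphisms of $M$ whose lifts $\gamma$ satisfy $D\circ\gamma=g\circ D$ for some $g\in G$. For this group, section~\ref{sec-2} is all we need.

\begin{theorem}\label{thm-aut}
\thmaut
\end{theorem}

\begin{proof}
By proposition~\ref{prop-Q}, $\widetilde M$ has a height $h$. Taking $f=h$ in~\eqref{eq-metric} gives a continuous Riemannian metric on $M$ that is invariant under $\Aut(M)$. Consider a sequence in $\Aut(M)$, and choose lifts $\gamma_n$ that keep a point $x$ in a compact set. The corresponding $g_n\in G$ are bounded, since $g_n(D(x))$ and $\tau(g_n)=h(\gamma_nx)-h(x)$ are. By Ascoli's theorem, along a subsequence $\gamma_n$ converges to a lift $\gamma$ of an isometry of $M$, and $g_n$ converges to some $g$. Then $D\circ\gamma=g\circ D$, so this isometry belongs to $\Aut(M)$.
\end{proof}

\end{document}
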